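\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}

\title{A short classification of the second weight codewords\\
of generalized Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of Leducq's classification
\cite{Leducq} of the second weight codewords of generalized Reed-Muller codes.

\medskip
Let us fix the notation. Throughout, $q\geq3$ is a prime power. A function
$f:\F_q^m\to\F_q$ is identified with its reduced form, the only polynomial of
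degree less than $q$ in each variable which represents it. We write $S$ for the
support of $f$ and $|f|=\#S$ for its weight. The code $R_q(r,m)$ consists of the
functions of degree at most $r$. Two functions are \emph{equivalent} if one is
obtained from the other by an affine change of coordinates and multiplication by
a nonzero constant; they then have the same degree and weight. We put
$I_k=\prod_{i=1}^k(1-x_i^{q-1})$.

For $1\leq r<m(q-1)$ we write
\[ r=a(q-1)+b,\qquad 1\leq b\leq q-1, \]
and we set
\[ n=m-a,\qquad c=q-b,\qquad D=m(q-1)-r=(n-1)(q-1)+c-1. \]
The parameters $(t,s)$ of \cite{Leducq} are $(a,b)$ if $b\leq q-2$, and
$(a+1,0)$ if $b=q-1$.

\medskip
Kasami, Lin and Peterson show in \cite{KLP} that the minimum weight is
$cq^{n-1}$, and Delsarte, Goethals and MacWilliams find the codewords of this
weight in \cite{DGM}. The value of the second weight is due to Erickson
\cite{Erickson}, Geil \cite{Geil}, Rolland \cite{Rolland} and Bruen
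\cite{Bruen10}. For small $r$, the codewords which reach it are studied in
\cite{Erickson,CR,Sboui}.

In \cite{Leducq}, Leducq treats all orders by a case analysis of the hyperplane
sections of the support. Her proof takes as input the minimum weight codewords,
the value of the second weight, a theorem of \cite{CR}, a bound on blocking sets
and several lemmas of Erickson's thesis. The classification is used in the recent
papers \cite{LLW,SXS}, and we know of no other proof of it.

\medskip
The main result is Theorem \ref{main}, and we prove it in two steps. A count of
standard monomials shows that the support spans a subspace of dimension at most
$n$, which reduces the problem to $a=0$. When $a=0$, we expand $f$ in the
direction of a line on which it vanishes, and we finish with Eisenstein's
criterion. None of the results above is assumed. We also treat the two boundary
cases, $a=m-1$ and $b=1$. For $b=1$ and $q=4$ the statement of \cite{Leducq}
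needs a correction (Remark \ref{four}).

Several ingredients come from earlier work. Standard monomials, and estimates
like Lemma \ref{box}, are used in \cite{Geil,Rolland} to compute the second
weight. The inequality in Lemma \ref{foot} is the classical one for
Cayley-Bacharach sets \cite{GKR}. Proposition \ref{span} is in essence a bound on
one generalized Hamming weight of $R_q(r+1,m)$, and these weights are computed in
\cite{HP}. The bound reproved in the Appendix is Bruen's \cite{Bruen92}.
Polynomials similar to \eqref{HK} are factored by Homma in \cite{Homma}. In
Section \ref{sb1} we sum along fibres, shear, and subtract a model codeword; Lou,
Li and Wang argue in this way in \cite[Lemma 3.9]{LLW}, adapting Erickson's
method.

Section \ref{results} contains the statements. The proof of Theorem \ref{main}
consists of Sections \ref{tools} and \ref{smain} and the Appendix.

\section{Results}\label{results}

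Subspaces and coordinates are affine unless we say otherwise.

\subsection{Case where $a=m-1$}

Here the minimum weight is $q-b$. The following statement combines Theorem 2.1
and Proposition 2.2 of \cite{Leducq}.

\begin{theorem}\label{n1}
Let $a=m-1$ and let $f\in R_q(r,m)$ have weight $q-b+1$. Then $S$ spans a
subspace of dimension at most $2$. If $b\leq q-4$, it spans a line.
\end{theorem}

\subsection{Case where $a\leq m-2$ and $b\geq2$}

\begin{theorem}\label{main}
Let $n\geq2$, $2\leq b\leq q-1$ and $W=(c+1)(q-1)q^{n-2}$. A nonzero
$f\in R_q(r,m)$ satisfies $|f|\leq W$ if and only if it is equivalent to
$I_a\,g(x_{a+1},x_{a+2})$, where $g(x,y)$ is one of
\begin{equation}\label{forms}
\prod_{i=1}^{b}(y-\lambda_i),\qquad
x\prod_{i=1}^{b-1}(y-\lambda_i),\qquad
x\prod_{i=1}^{b-1}(y-\lambda_ix)
\end{equation}
and the $\lambda_i\in\F_q$ are distinct. The weight is $cq^{n-1}$ for the first
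form and $W$ for the other two.
\end{theorem}

So $W$ is the second weight. Inside the subspace $x_1=\dots=x_a=0$, the second
form is supported on $q-b+1$ parallel hyperplanes $y=\lambda$, with the
transversal hyperplane $x=0$ removed. The third is supported on $q-b+1$
hyperplanes $y=\lambda x$, with their common part removed. This is Theorem 2.3 of
\cite{Leducq} when $b\leq q-2$, and Theorem 2.4 of \cite{Leducq} when $b=q-1$.

\subsection{Case where $a\leq m-2$ and $b=1$}

\begin{theorem}\label{b1}
Let $n\geq2$ and $b=1$. Put $W'=q^n$ if $q\geq4$, and $W'=8\cdot3^{n-2}$ if
$q=3$. Let $f\in R_q(r,m)$ satisfy $0<|f|\leq W'$. Then one of the following
holds.
\begin{enumerate}
\item $S$ lies in a subspace of dimension $n$, on which $f$ is affine.
\item $q=3$, $a\geq1$ and $f$ is equivalent to $I_{a-1}\,x_ax_{a+1}x_{a+2}$.
\item $q=4$, $a\geq1$ and $f$ is equivalent to $I_{a-1}\,g(x_a,x_{a+1})$, where
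the support of $g\in R_4(4,2)$ consists of four points not all on a line.
\end{enumerate}
\end{theorem}

The weight is $(q-1)q^{n-1}$ or $q^n$ in the first case, and $W'$ in the other
two. Together with Theorem \ref{n1}, this gives Proposition 2.6 of \cite{Leducq},
and Theorem 2.5 of \cite{Leducq} for $q\geq5$.

\begin{remark}\label{four}
Theorem 2.5 of \cite{Leducq}, in the arXiv version, asserts for $q=4$ as well
that a codeword of weight $q^n$ is supported on a subspace of dimension $n$. But
$(x_1^2+x_1)(x_2^2+x_2)\in R_4(4,3)$ has weight $16$, and its support spans
$\F_4^3$. So the third case cannot be omitted. Since $R_4(4,2)$ is the dual of
the code of affine functions, the possible supports of $g$ are exactly the sets
of four points with no three on a line.
\end{remark}

\section{Some tools}\label{tools}

\begin{lemma}\label{easy}
\begin{enumerate}
\item Summing a polynomial over all the values of one variable lowers its degree
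by at least $q-1$ (the zero polynomial has degree $-\infty$).
\item If a function vanishes on the hyperplane $x_1=\lambda$, its reduced form is
divisible by $x_1-\lambda$.
\item If $f$ is supported in the subspace $x_1=\dots=x_k=0$ and $g$ is its
restriction to this subspace, then $f=I_k\,g$ and $\deg g=\deg f-k(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\sum_{v\in\F_q}v^j=0$ for $0\leq j<q-1$.
2. Setting $x_1=\lambda$ gives a reduced polynomial which vanishes everywhere,
hence is zero.
3. The polynomial $I_k\,g$ is reduced and represents $f$.
\end{proof}

An \emph{exponent} is an element $\beta$ of $\{0,\dots,q-1\}^m$. Its degree is
$\sum\beta_i$. Its \emph{box} $[\beta]$ is the set of exponents $\delta$ with
$\delta_i\leq\beta_i$ for all $i$, so that $\#[\beta]=\prod(\beta_i+1)$.

\begin{lemma}\label{foot}
Let $f\in R_q(r,m)$ be nonzero, and let $N$ be the dimension of the subspace
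spanned by $S$. There is a set $\Delta$ of $|f|$ exponents which contains the box
of each of its elements, and which has
\begin{itemize}
\item exactly $N+1$ elements of degree at most $1$;
\item at least one element of degree at least $D$;
\item at least $N+1$ elements of degree at least $D-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the monomials by degree, then lexicographically. Let $\Delta$ be the set of
$\beta$ such that $x^\beta$, as a function on $S$, is not a linear combination of
smaller monomials. If a monomial is such a combination, so are its multiples;
hence $\Delta$ contains the box of each of its elements. Let $V_j$ be the space
of functions on $S$ given by polynomials of degree at most $j$. The monomials
$x^\beta$ with $\beta\in\Delta$ and $\deg\beta\leq j$ form a basis of $V_j$. In
particular $\#\Delta=|f|$. Note that $\dim V_0=1$ and $\dim V_1=N+1$.

The bilinear form $(g,h)\mapsto\sum_{x\in S}f(x)g(x)h(x)$ on the functions on $S$
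is nondegenerate. If $\deg g+\deg h<D$, then $\deg(fgh)<m(q-1)$ and the sum is
zero by Lemma \ref{easy}. So $V_j$ is orthogonal to $V_{D-1-j}$, and
\[ \#\{\beta\in\Delta:\deg\beta\geq D-j\}=|f|-\dim V_{D-1-j}\geq\dim V_j. \]
Take $j=0$ and $j=1$.
\end{proof}

We call an exponent \emph{packed} if at most one of its entries lies outside
$\{0,q-1\}$. The box of a packed exponent of degree $e=k(q-1)+j$, with
$0\leq j\leq q-2$, has
\[ \mu(e)=(j+1)q^k \]
elements. The function $\mu$ is strictly increasing, and $\mu(D)=cq^{n-1}$.

\begin{lemma}\label{box}
\begin{enumerate}
\item We have $\#[\beta]\geq\mu(\deg\beta)$, with equality only if $\beta$ is
packed.
\item Let $n\geq2$ and $b\geq2$. If $\beta$ has degree $D$ and is not packed,
then $\#[\beta]\geq W$, with equality only if $\beta$ has exactly $n$ nonzero
entries.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta$ is not packed, it has two entries $0<\beta_i\leq\beta_j<q-1$.
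Replacing them by $\beta_i-1$ and $\beta_j+1$ keeps the degree and makes the box
strictly smaller. Repeating this move leads to a packed exponent, which proves 1.

For 2, let $\beta'$ be the exponent just before the last move. This move produces
two entries which lie in $\{0,c-1,q-1\}$ and differ by at least $2$. They are
$(c-1,q-1)$, or $(0,q-1)$ with $c\geq2$, or $(0,c-1)$ with $c\geq3$. Accordingly,
$\#[\beta']$ is
\[ W,\qquad\text{or}\quad 2c(q-1)q^{n-2}>W,\qquad\text{or}\quad 2(c-1)q^{n-1}>W. \]
So $\#[\beta]\geq W$. If equality holds, then $\beta=\beta'$, and its nonzero
entries are $c$, $q-2$ and $n-2$ entries equal to $q-1$.
\end{proof}

\begin{corollary}\label{min}
A nonzero $f\in R_q(r,m)$ has weight at least $cq^{n-1}$. If equality holds, $S$
lies in a subspace of dimension $n$.
\end{corollary}

\begin{proof}
Take $\beta\in\Delta$ of degree at least $D$. Then $|f|\geq\#[\beta]\geq\mu(D)$.
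If equality holds, $\Delta=[\beta]$ with $\beta$ packed of degree $D$, so
$\Delta$ has at most $n$ elements of degree $1$.
\end{proof}

\section{Case where $a=m-1$}

We prove Theorem \ref{n1}. Here $D=q-b-1$, and the set $\Delta$ of Lemma
\ref{foot} has $D+2$ elements, with at least one in each degree from $0$ to $D$.
If $b\leq q-4$, then $D\geq3$. Counting separately the degrees at most $1$, from
$2$ to $D-2$, and at least $D-1$, we obtain
\[ D+2\geq(N+1)+(D-3)+(N+1), \]
so $N\leq1$. If $D=2$, then $4\geq(N+1)+1$, so $N\leq2$. If $D=1$, then $S$ has
three points. \qed

\section{Case where $a\leq m-2$ and $b\geq2$}\label{smain}

In this section $2\leq b\leq q-1$ and
\[ W=(c+1)(q-1)q^{n-2}=cq^{n-1}+(b-1)q^{n-2}. \]

\subsection{Case where $a=0$}

We call $x$ and $y$ two of the coordinates of $\F_q^n$.

\begin{lemma}\label{split}
Let $2\leq d\leq q-2$. Let $h$ be a polynomial of total degree $d$ which is monic
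of degree $d$ in $y$. Suppose that $h$ has $d$ distinct roots $y\in\F_q$ whenever
the other variables are given values in $\F_q$ with $x\neq0$. Then, up to a
constant,
\[ h=\prod_{i=1}^d(w-\lambda_i)\qquad\text{or}\qquad h=\prod_{i=1}^d(w-\lambda_ix), \]
where $w$ is an affine function involving $y$ and the $\lambda_i\in\F_q$ are
distinct.
\end{lemma}

\begin{proof}
Divide with respect to $y$, so that $y^q-y=hk+R$ with $\deg_yR<d$. Since $h$ has
total degree $d$, we have $\deg k=q-d$ and $\deg R\leq q$. By hypothesis, $R$
vanishes at every point of $\F_q^n$ with $x\neq0$. The only monomials of $R$
which may fail to be reduced are $q$th powers of variables other than $y$. So
Lemma \ref{easy} gives a polynomial identity
\[ R=\psi^q-\psi+(x^{q-1}-1)u, \]
where $\psi$ is a linear form free of $y$ and $\deg u\leq1$. Put $v=y-\psi-u$.
Then $hk=u^q-ux^{q-1}+v^q-v$. Homogenizing with a new variable $z$, we obtain
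\begin{equation}\label{HK}
HK=(u^q-ux^{q-1})+(v^q-vz^{q-1}).
\end{equation}
Now $u$ and $v$ are linear forms whose sum involves $y$, and both $H$ and $K$
have degree at most $q-2$.

Suppose that $v$ involves $y$, and take $v$ as a variable in place of $y$.
Subtracting a multiple of $x$ from $u$ does not change \eqref{HK}, so we may
assume that $u$ is free of $x$. Then
\[ HK=C-ux^{q-1},\qquad\text{where } C=(u+v)^q-vz^{q-1}\text{ is free of }x. \]
We have $\partial C/\partial v=-z^{q-1}$, and $z$ does not divide $C$ because
$u+v$ involves $v$. So $C$ is squarefree. If $u\neq0$, then $C$, having degree
$q>1$, has a simple irreducible factor which does not divide $u$. By Eisenstein's
criterion, $C-ux^{q-1}$ is then irreducible as a polynomial in $x$ over the field
of rational functions in the other variables. This forces $H$ or $K$ to have
degree $q-1$ in $x$, which is impossible. Hence $u=0$, and $H$ divides
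$\prod_{\lambda\in\F_q}(v-\lambda z)$.

If $v$ does not involve $y$, then $u$ does. Exchanging $(u,x)$ and $(v,z)$ in the
argument, we find that $H$ divides $\prod_{\lambda\in\F_q}(u-\lambda x)$. In both
cases, setting $z=1$ gives the result.
\end{proof}

\begin{proposition}\label{a0}
Let $n\geq1$. Every $f\in R_q(b,n)$ with $0<|f|\leq W$ is equivalent to one of
the polynomials \eqref{forms}.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $b$ at once. If $n=1$, then $W<c+1$, so $f$ has
$b$ distinct roots. Let $n\geq2$.

Among $q^{n-2}$ parallel planes, one contains at most $(c+1)(q-1)$ points of $S$.
By Lemma \ref{block}, some line of this plane contains fewer than $c$ points of
$S$. On this line $f$ has more than $b$ zeros, so it vanishes identically. Take
this line as the $y$-axis. Then $y^b$ does not occur in $f$, and
\[ f=g\,y^d+(\text{terms of lower degree in }y),\qquad d\leq b-1, \]
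where $g\neq0$ has degree at most $b-d$ in the other $n-1$ variables. If $d=0$,
the induction hypothesis applies to $f=g$. Let $d\geq1$.

Above each point of the support of $g$ there are at least $q-d$ points of $S$.
By Corollary \ref{min},
\[ W\geq|f|\geq(q-d)|g|\geq(q-d)(c+d)q^{n-2}=W+(d-1)(b-1-d)q^{n-2}. \]
So $d=1$ or $d=b-1$, and equality holds throughout. This means that $g$ has
minimum weight in $R_q(b-d,n-1)$, that $f$ vanishes wherever $g$ does, and that
$f$ has $d$ distinct roots in $y$ wherever $g\neq0$.

We may therefore assume that $g=\prod_{i=1}^{b-d}(x-\lambda_i)$ with distinct
$\lambda_i$: this is clear if $b-d=1$, and it follows from the induction
hypothesis otherwise. By Lemma \ref{easy}, $f=gh$, where $h$ is monic of degree
$d$ in $y$ and has total degree $d$. If $d=1$, we take $h$ as a coordinate, and
$f$ has the second form. Otherwise $d=b-1\geq2$, we may assume that $g=x$, and
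Lemma \ref{split} gives the second or the third form.
\end{proof}

\subsection{The support spans a subspace of dimension at most $n$}

\begin{proposition}\label{span}
Let $n\geq2$. If $f\in R_q(r,m)$ and $0<|f|\leq W$, then $S$ lies in a subspace
of dimension $n$.
\end{proposition}

\begin{proof}
Call an exponent \emph{high} if its degree is at least $D-1$. By Lemma
\ref{foot}, it is enough to show that $\Delta$ has at most $n+1$ high elements.
Take $\beta\in\Delta$ of degree $D$. If $\beta$ has $k$ nonzero entries, then
$[\beta]$ has exactly $k+1$ high elements.

If $\beta$ is not packed, Lemma \ref{box} gives $\Delta=[\beta]$ and $k=n$, and
we are done.

Suppose that $\beta$ is packed. Then $k=n$ if $b\leq q-2$, and $k=n-1$ if
$b=q-1$. Moreover,
\[ \#(\Delta\setminus[\beta])\leq W-cq^{n-1}=(b-1)q^{n-2}. \]
Suppose that there is a high element $\gamma\in\Delta\setminus[\beta]$. Choose
$i$ with $\gamma_i>\beta_i$. Then $\beta_i\neq q-1$, so $\beta_i\leq c-1$. The
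set
\[ B=\{\delta\in[\gamma]:\delta_i>\beta_i\} \]
lies in $\Delta\setminus[\beta]$. It is a translate of the box of an exponent of
degree
\[ \deg\gamma-\beta_i-1\geq D-1-c=(n-2)(q-1)+q-3. \]
By Lemma \ref{box}, $\#B\geq(q-2)q^{n-2}$. This forces $b=q-1$ and
$B=\Delta\setminus[\beta]$. So $\gamma$ is the coordinatewise maximum of
$\Delta\setminus[\beta]$, and is therefore unique. Hence $\Delta$ has
$k+2=n+1$ high elements.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $0<|f|\leq W$. By Proposition \ref{span} and Lemma \ref{easy}, $f$ is
equivalent to $I_a\,g$ with $g\in R_q(b,n)$ and $|g|=|f|$. Proposition \ref{a0}
gives the form of $g$. Conversely, the polynomials \eqref{forms} have degree $b$,
and their weights on $\F_q^2$ are $cq$, $(c+1)(q-1)$ and $(c+1)(q-1)$. \qed

\section{Case where $a\leq m-2$ and $b=1$}\label{sb1}

We prove Theorem \ref{b1}. If $S$ lies in a subspace of dimension $n$, Lemma
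\ref{easy} gives the first case. Otherwise we restrict $f$ to the span of $S$,
which changes neither $n$ nor $b$. So we assume that $S$ spans $\F_q^m$ and that
$a\geq1$. We must show that $a=1$, and that either $q=3$ and $f$ is a product of
three coordinates, or $q=4$, $|f|=4^n$ and $f$ depends on only two coordinates.

\subsection{Sums along fibres}

Put the origin in $S$. Let $L$ be a maximal linear subspace with
$L\cap S=\{0\}$, and let $j$ be its codimension. At least $q^{j-1}$ linear
subspaces contain $L$ as a hyperplane, and each has its own point of
$S\setminus\{0\}$. So $q^{j-1}<|f|\leq q^n$, and $j\leq n$. We can thus choose
coordinates $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_a)$ such that one of the
\emph{fibres} $x=\text{constant}$ contains exactly one point of $S$.

For a polynomial $h$, put
\[ \ov h(x)=\sum_{y\in\F_q^a}h(x,y)f(x,y). \]
By Lemma \ref{easy}, $\deg\ov h\leq\deg h+1$. So $\ov1$ is a nonzero affine
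function, and we may assume that $\ov1=1$ or $\ov1=x_1$. A \emph{shear} replaces
$y_i$ by $y_i-\ell(x)$, with $\ell$ affine. It subtracts $\ell\cdot\ov1$ from
$\ov{y_i}$.

\subsection{Case where $\ov1=1$}

Every fibre meets $S$. Hence $q\geq4$, $|f|=q^n$, and $f$ is the indicator
function of the graph of $(\ov{y_1},\dots,\ov{y_a})$. After shears, the
$\ov{y_i}$ are quadratic forms. They are linearly independent because $S$ spans
$\F_q^m$. The functions $\ov{y_i}\cdot\ov{y_j}=\ov{y_iy_j}$ have degree at most
$3$. Taking $i=j$ excludes $q\geq5$.

Let $q=4$. A term $x_kx_l$ of $\ov{y_i}$ with $k\neq l$ would give a term
$x_k^2x_l^2$ in its square. So the $\ov{y_i}$ are squares of independent linear
forms, say $\ov{y_i}=x_i^2$. As $x_1^2x_2^2$ has degree $4$, we get $a=1$, and
$f$ depends only on $x_1$ and $y_1$.

\subsection{Case where $\ov1=x_1$}

A fibre with $x_1\neq0$ meets $S$, and a fibre with $x_1=0$ cannot contain
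exactly one point of $S$. Call a fibre \emph{multiple} if it contains $j\geq2$
points of $S$. Its \emph{excess} is $j-1$ if $x_1\neq0$, and $j$ if $x_1=0$. The
excesses add up to $|f|-(q-1)q^{n-1}$, which is at most
\[ E=q^{n-1}\quad\text{if }q\geq4,\qquad E=2\cdot3^{n-2}\quad\text{if }q=3. \]
We shall use the following observation.
\begin{itemize}
\item[$(*)$] A function on a fibre with at most one nonzero value is determined
by its sums against $1,y_1,\dots,y_a$.
\end{itemize}

\paragraph{Every $\ov{y_i}$ vanishes on $x_1=0$.}
After shears, all the $\ov{y_i}$ are zero. Put
\[ f'=f-x_1\prod_{i=1}^a(1-y_i^{q-1})\in R_q(r,m). \]
Since $S$ spans $\F_q^m$, $f'\neq0$. By $(*)$, $f'$ vanishes outside the multiple
fibres. On a multiple fibre it has at most $j+1\leq3(j-1)$ nonzero values. So, by
Corollary \ref{min},
\[ (q-1)q^{n-1}\leq|f'|\leq3E. \]
This is false for $q\geq5$, and it is an equality for $q=3$ and $q=4$. Hence
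$|f|=W'$ and there are exactly $E$ multiple fibres. On each of them $f'$ has
three nonzero values, one of which is $f'(x,0)=-x_1$.

By Corollary \ref{min} and Lemma \ref{easy}, $f'$ is supported in a subspace $A$
of dimension $n$, on which it is affine. The subspaces $A$ and $y=0$ cover $S$
and share at least $E>q^{n-2}$ points, so $a=1$. Then $A$ contains the multiple
fibres, and so it has an equation $z=0$ with $z$ an affine function of $x$.
\begin{itemize}
\item If $q=4$, the multiple fibres fill $A$. So $x_1$ has no zero on $A$, and
$A$ has an equation $x_1=\lambda$. On $A$, the affine function $f'$ equals
$-\lambda$ when $y_1=0$. Thus $f$ depends only on $x_1$ and $y_1$.
\item If $q=3$, then $f'$ has no zero on a multiple fibre, so it is constant on
that fibre. The affine function $f'+x_1$ therefore vanishes on two thirds of $A$,
hence on all of $A$. We obtain
\[ f=x_1(1-y_1^2)-x_1(1-z^2)=x_1(z-y_1)(z+y_1). \]
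As $|f'|<3^n$, $x_1$ is not constant on $A$. So the three factors can be taken as
coordinates.
\end{itemize}

\paragraph{Some $\ov{y_i}$, say $\ov{y_1}$, does not vanish on $x_1=0$.}
By Corollary \ref{min}, $\ov{y_1}$ is nonzero at $(q-2)q^{n-2}$ or more points of
this hyperplane. The fibres above them have excess at least $2$, so
$2(q-2)q^{n-2}\leq E$. Again this is false for $q\geq5$, and it is an equality
for $q=3$ and $q=4$. So there are exactly $(q-2)q^{n-2}$ such fibres, each
contains two points of $S$, and no other fibre is multiple.
\begin{itemize}
\item If $q=4$, the function $x_1\ov{y_1^2}-(\ov{y_1})^2\in R_4(4,n)$ is nonzero
exactly at the multiple fibres. Its weight $2\cdot4^{n-2}$ is less than the
minimum weight $3\cdot4^{n-2}$, a contradiction.
\item If $q=3$, the restriction of $\ov{y_1}$ to $x_1=0$ has minimum weight. By
Proposition \ref{a0} and a shear, we may assume that $\ov{y_1}=1-x_2^2$. The
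multiple fibres are then those with $x_1=x_2=0$. For $i\geq2$, subtract a
multiple of $y_1$ from $y_i$ so that $\ov{y_i}$ vanishes at one of them. The
restriction of $\ov{y_i}$ to $x_1=0$ now has weight less than $3^{n-2}$, so it is
zero, and a shear gives $\ov{y_i}=0$. The codeword
\[ f_0=(x_1+y_1)(x_2-y_1)(x_2+y_1)\prod_{i=2}^a(1-y_i^2) \]
has the same sums $x_1,\,1-x_2^2,\,0,\dots,0$ against $1,y_1,\dots,y_a$ as $f$.
It has two nonzero values on each multiple fibre, and at most one on every other
fibre. By $(*)$, $|f-f_0|\leq4\cdot3^{n-2}$, which is less than the minimum
weight $2\cdot3^{n-1}$. So $f=f_0$, and $a=1$ because $S$ spans $\F_3^m$. \qed
\end{itemize}

\appendix
\section{Appendix: Multiple blocking sets}

The following bound is the planar case of a theorem of Bruen \cite{Bruen92},
which extends results of Jamison \cite{Jamison} and of Brouwer and Schrijver
\cite{BS}. The proof below is a version of their polynomial method.

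\begin{lemma}\label{block}
If $T\subset\F_q^2$ meets every line in at least $c\geq1$ points, then
$\#T>(c+1)(q-1)$.
\end{lemma}

\begin{proof}
We may assume that $0\in T$. Put
\[ P(U,V)=\prod_{(x,y)\in T\setminus\{0\}}(1-xU-yV),\qquad
   Q(U)=\sum_{v\in\F_q}P(U,v). \]
For $(u,v)\neq(0,0)$, the line $ux+vy=1$ contains at least $c$ points of
$T\setminus\{0\}$, so $(U-u)^c$ divides $P(U,v)$. Hence $Q(0)=P(0,0)=1$, and
$(U-u)^c$ divides $Q$ for every $u\in\F_q^*$. By Lemma \ref{easy},
\[ c(q-1)\leq\deg Q\leq\#T-1-(q-1).\qedhere \]
\end{proof}

\end{document}
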